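\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\rat}{\mathbb Q}
\newcommand{\ints}{\mathbb Z}
\newcommand{\KK}{\mathbb K}
\DeclareMathOperator{\tb}{tb}
\DeclareMathOperator{\rot}{rot}
\DeclareMathOperator{\slk}{sl}
\DeclareMathOperator{\lk}{lk}
\DeclareMathOperator{\ord}{ord}

\begin{document}

\title{Bennequin type inequalities in all tight lens spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a contact structure on a lens space is tight if and only if it satisfies a Franks-Williams-Morton inequality. This removes the hypothesis of universal tightness from a result of Cornwell. The bounding invariants come from a surgery formula that converges as a Laurent series, and they persist under all contact surgeries with coefficients less than $-1$. We also show that Cornwell's criterion in terms of trivial links fails for every virtually overtwisted lens space, and that some tight rational homology sphere satisfies no such inequality.
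\end{abstract}

\maketitle

\section{Introduction}

In a tight contact 3-manifold, the self-linking number of a transverse knot is bounded above in terms of its knot type. This was proved by Bennequin \cite{Bn} for $(S^3,\xi_{st})$ and by Eliashberg \cite{E} in general. Baker and Etnyre \cite{BE} extended it to the rational self-linking number, which we denote by $\slk$. Refinements from Floer homology hold in many contact manifolds (e.g.\ \cite{H,Cav}). Bounds from skein theory are known in very few.

Put $\KK=\rat(s)$, $z=s-s^{-1}$ and $\delta=(v^{-1}-v)/z$. For a Laurent series in a root of $v$, let $\ord$ be the least exponent of $v$ that occurs, with $\ord 0=\infty$.

\begin{defn}
Let $(Y,\xi)$ be a contact rational homology sphere. A \emph{HOMFLY invariant} is an invariant $P$ of oriented links in $Y$, the empty link included, with values in $\KK((v^{1/N}))$ for some $N$, such that
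\begin{equation}\label{eq:skein}
v^{-1}P(L_+)-vP(L_-)=zP(L_0),\qquad P(L\sqcup U)=\delta P(L).
\end{equation}
Here $U$ is the unknot. We call $P$ \emph{admissible} if
\begin{equation}\label{eq:adm}
\slk(T)\le\ord P(T)
\end{equation}
for every transverse link $T$. A transverse link is \emph{sharp} if it gives equality in (\ref{eq:adm}) for some admissible $P$. We say that $(Y,\xi)$ \emph{satisfies an FWM inequality} if it has an admissible invariant with $P(\emptyset)=1$.
\end{defn}

A sharp link has maximal self-linking number in its link type. The terminology refers to the following theorem \cite{FW,M}, put in contact terms in \cite{FT}.

\begin{thm}[Franks-Williams-Morton inequality]\label{thm:FWM}
The HOMFLY polynomial $P_{S^3}$, normalized by $P_{S^3}(\emptyset)=1$, is admissible for $\xi_{st}$.
\end{thm}

There are analogues in the solid torus \cite{CG,R} and in $S^1\times S^2$ \cite{LR}. For lens spaces, Cornwell \cite{C1}, building on \cite{KL}, constructed a HOMFLY polynomial whose values on certain \emph{trivial links} can be prescribed freely. Following Ng's argument in $S^3$ \cite{Ng}, he then proved a criterion for the universally tight structure $\xi_{UT}$.

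\begin{thm}[Cornwell \cite{C2}]\label{thm:C}
Let $i$ be a $\rat$-valued invariant of links in $L(p,q)$ with
\begin{equation}\label{eq:trop}
\begin{split}
i(L_+)+1&\le\max(i(L_-)-1,\,i(L_0)),\\
i(L_-)-1&\le\max(i(L_+)+1,\,i(L_0)).
\end{split}
\end{equation}
Suppose that $\tb+|\rot|\le-i(\tau)$ for the standard Legendrian representative of each trivial link $\tau$. Then $\slk(T)\le-i(T)$ for every transverse link in $(L(p,q),\xi_{UT})$. In particular $(L(p,q),\xi_{UT})$ satisfies an FWM inequality.
\end{thm}

To our knowledge this is still the best result of its kind for lens spaces, and no HOMFLY bound is known for any virtually overtwisted contact structure. Yet if $p/q$ has negative continued fraction $[a_1,\dots,a_n]$ with $a_j\ge2$, then $L(p,q)$ carries $\prod(a_j-1)$ tight structures, and at most two are universally tight \cite{Gi,Ho}. Our main theorem covers all of them.

\begin{thm}\label{thm:main}
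A contact structure on $L(p,q)$ satisfies an FWM inequality if and only if it is tight. In that case the invariant can be chosen so that equality in (\ref{eq:adm}) occurs in every homology class. The same holds for connected sums of lens spaces, and for small Seifert fibered spaces with $e_0\le-3$.
\end{thm}

On $L(p,q)$ the invariant is Cornwell's polynomial, with particular Laurent series as its values on trivial links. These values cannot be arbitrary, because his criterion holds only in the range in which he proved it.

\begin{thm}\label{thm:fail}
Let $\xi$ be tight but not universally tight on $L(p,q)$. There is a $\rat$-valued invariant $i$ satisfying (\ref{eq:trop}) such that $\tb+|\rot|\le-i(\tau)$ for every Legendrian representative of every trivial link $\tau$, but $\slk(K)>-i(K)$ for some transverse knot $K$.
\end{thm}

Theorem \ref{thm:main} is proved by surgery, and the method is not special to lens spaces.

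\begin{thm}\label{thm:surg}
Let $(Y_0,\xi_0)$ be a contact rational homology sphere, and let $\nu$ be a standard neighborhood of a Legendrian link in it. Let $(Y,\xi)$ be a rational homology sphere obtained by contact surgeries in $\nu$, all with rational coefficients less than $-1$. Then every sharp link in $Y_0\setminus\nu$ is sharp in $Y$. In particular, if $(Y_0,\xi_0)$ satisfies an FWM inequality, then so does $(Y,\xi)$.
\end{thm}

\begin{cor}\label{cor:max}
Every rational homology sphere obtained from $(S^3,\xi_{st})$ by such surgeries satisfies an FWM inequality. A transverse link in $S^3\setminus\nu$ that gives equality in Theorem \ref{thm:FWM} has maximal self-linking number after the surgeries.
\end{cor}

This includes infinitely many hyperbolic manifolds. One might now hope that Theorem \ref{thm:main} holds for every rational homology sphere. It does not.

\begin{thm}\label{thm:no}
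There is a tight contact structure on $+3$ surgery on the right-handed trefoil that satisfies no FWM inequality.
\end{thm}

Two questions remain open. We do not know whether every Stein fillable structure satisfies an FWM inequality, since our series can diverge at surgery coefficient $-1$. We also do not know whether the invariants in Theorem \ref{thm:main} can be chosen to be Laurent polynomials.

Our surgery formula uses the Kirby color of Reshetikhin and Turaev \cite{RT}, at generic parameters, where it is an infinite sum. For the unknot, such sums occur in $q$-deformed Yang-Mills theory \cite{AOSV}. The new observation is that Theorem \ref{thm:FWM}, applied to cables of a stabilized link, makes the sum converge. The topological part of our connected sum formula is due to Gilmer and Zhong \cite{GZ}. Theorem \ref{thm:no} was suggested by the work of Christian and Menke on fillings \cite{CM}.

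Section \ref{sec:prelim} collects background. Section \ref{sec:forms} gives the formulas for connected sums and surgeries. In Section \ref{sec:bounds} we prove Theorems \ref{thm:main}, \ref{thm:fail} and \ref{thm:surg}, and in Section \ref{sec:no} we prove Theorem \ref{thm:no}. Section \ref{sec:comput} computes maximal self-linking numbers in every tight $L(p,1)$ with $p\ge3$.

\section{Preliminaries}\label{sec:prelim}

\subsection{Rationally null-homologous Legendrian links}

All closed 3-manifolds are oriented rational homology spheres. Contact structures are positive and cooriented, links are oriented, and transverse links are positively transverse.

For a framed link, $w(L)\in\rat$ is the linking number of $L$ with its push-off. A Legendrian link carries the contact framing, so that $\tb=w$. Its rotation number is $1/N$ times the winding number of the $N$th power of its tangent vector in a trivialization of $\xi^{\otimes N}$. Its positive transverse push-off has self-linking number $\slk(L)=\tb(L)-\rot(L)$ \cite{BE}, and every transverse link is such a push-off. We call $L$ sharp if its push-off is. The stabilizations $S_\pm$ lower $\tb$ by one and change $\rot$ by $\pm1$.

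A generic Legendrian link misses a given one, and can then be pushed out of its standard neighborhood by a contact isotopy. A \emph{standard unknot} is the Legendrian unknot with $\tb=-1$ in a Darboux ball. A \emph{standard meridian} of a Legendrian knot is a small standard unknot that is a meridian of it. A \emph{standard chain} begins with a standard unknot, and each further component is a standard meridian of the previous one.

The \emph{framed version} of a HOMFLY invariant $P$ is $F(L)=v^{-w(L)}P(L)$. It satisfies $F(L_+)-F(L_-)=zF(L_0)$, a positive curl multiplies it by $v^{-1}$, and a split $0$-framed unknot multiplies it by $\delta$. Conversely, any such $F$ is the framed version of a HOMFLY invariant. Admissibility means that
\begin{equation}\label{eq:legadm}
\ord F(L)\ge-\rot(L)\quad\text{for every Legendrian link }L.
\end{equation}

Sums of admissible invariants are admissible. So is the invariant obtained from an admissible one by setting it to zero outside one homology class. The split union of a sharp link and a standard unknot is sharp, because $\ord(v\delta)=0$. Finally, $(Y,\xi)$ satisfies an FWM inequality exactly when the empty link is sharp.

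We call $(Y,\xi)$ \emph{saturated} if the empty link is sharp and every class in $H_1(Y)$ contains a sharp link. Summing one invariant for each class then gives an admissible $P$ with $P(\emptyset)=1$ for which equality occurs in every class.

\subsection{The HOMFLY polynomial in lens spaces}\label{subsec:lens}

We use the following from \cite{C1}. There is one trivial link in each homotopy class of links in $L(p,q)$. It is the split union of an unlink and an element of $\mathcal T$, the set of trivial links without null-homotopic components. We include $\emptyset$ in $\mathcal T$. Every link has a finite skein tree whose leaves are trivial links. For each $\tau\in\mathcal T$ there is a HOMFLY invariant $c_\tau$ that equals $1$ on $\tau$ and $0$ on the rest of $\mathcal T$. By the skein tree, $c_\tau$ takes values in $\ints[v^{\pm1},z^{\pm1}]$, and only finitely many $c_\tau$ are nonzero on a given link.

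Cornwell's variable $a$ is $v^{1/p}$. If $J_{p,q}$ is normalized as in \cite{C2}, then $P=\delta v^{1-1/p}J_{p,q}$, with $P(\emptyset)=1$, is admissible for $\xi_{UT}$ and is nonzero on every trivial link. On each homology class, $\ord P(T)-\slk(T)$ therefore attains a finite minimum. Restricting $P$ to that class and multiplying by a power of $v$ produces a sharp link. Hence $(L(p,q),\xi_{UT})$ is saturated.

\subsection{Colored links}

Take the category of framed oriented tangles modulo the framed skein relations, over $\rat(s,v)$, and adjoin direct sums and images of idempotents. The result is a semisimple ribbon category \cite{KM,Br}; see also \cite{HM}. Its simple objects are indexed by pairs of partitions $X=(\lambda,\mu)$ and have only scalar endomorphisms. A single strand is $V=(\square,\emptyset)$, with dual $V^*=(\emptyset,\square)$. Put $|X|=|\lambda|+|\mu|$ and $\deg X=|\lambda|-|\mu|$. We use these standard facts.

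\begin{enumerate}
\item[(i)] The object $(\lambda,\emptyset)$ is the image of an idempotent of the Hecke algebra over $\KK$, and $(\emptyset,\lambda)$ is its dual.
\item[(ii)] The product $(\lambda,\emptyset)\otimes(\emptyset,\mu)$ is the sum of $(\lambda,\mu)$ and of simple objects with the same degree and fewer boxes.
\item[(iii)] The product $X\otimes V$ is the sum, without multiplicity, of the objects obtained by adding a box to $\lambda$ or removing a box from $\mu$. For $X\otimes V^*$ the roles of $\lambda$ and $\mu$ are exchanged.
\item[(iv)] A positive curl acts on $X$ by $\theta_X=v^{-|X|}s^{2c(X)}$, where $c(X)$ is the sum of the contents of the boxes of $\lambda$ and $\mu$. The value $d_X$ of the $0$-framed unknot colored by $X$ is nonzero.
\end{enumerate}

A \emph{coloring} $X$ of a framed link $\Lambda$ assigns a simple object $X_j$ to each component $\Lambda_j$. We write $|X|=\sum|X_j|$, $d_X=\prod d_{X_j}$ and $\deg X=(\deg X_j)_j$. The colored link $\Lambda(X)$ is a linear combination of links, so a framed HOMFLY invariant can be evaluated on it.

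\begin{lem}\label{lem:cable}
Let $F$ be the framed version of an admissible invariant. Let $L\cup\Lambda$ be a Legendrian link, and let $X$ be a coloring of $\Lambda$. Then
\[\ord F(L\cup\Lambda(X))\ge-\rot(L)-\sum_j\rot(\Lambda_j)\deg X_j.\]
In particular $\ord(d_X\theta_X^{-1})\ge0$ for every simple object $X$.
\end{lem}

\begin{proof}
The value is additive in each color. By (ii) and induction, $X_j$ may be replaced by an integer combination of products $(\alpha,\emptyset)\otimes(\emptyset,\beta)$ of degree $\deg X_j$. The Hecke algebra is spanned over $\KK$ by positive braids. So, by (i), the value is a $\KK$-linear combination of values on satellites. In these, $\Lambda_j$ is replaced by two concentric, oppositely oriented closed positive braids, of total winding number $\deg X_j$.

Such a pattern has a front without cusps in $J^1(S^1)$, whose blackboard framing is its contact framing. Each satellite is therefore a Legendrian link with its contact framing, and its rotation number is $\rot(L)+\sum_j\rot(\Lambda_j)\deg X_j$. Now apply (\ref{eq:legadm}). The last statement is the case of the standard unknot in $S^3$.
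\end{proof}

\section{Formulas for connected sums and surgeries}\label{sec:forms}

\subsection{Connected sums}

\begin{prop}\label{prop:sum}
Let $P_j$ be admissible on $(Y_j,\xi_j)$ for $j=1,2$. The contact connected sum has an admissible invariant $P$ with $P(L_1\sqcup L_2)=P_1(L_1)P_2(L_2)$ for links $L_j\subset Y_j$. Hence split unions of sharp links are sharp, and connected sums of saturated manifolds are saturated.
\end{prop}

\begin{proof}
Give $S^3\subset\mathbb C^2$ the contact form $r_1^2d\theta_1+r_2^2d\theta_2$. Let $B^+$ and $B^-$ be the balls $0\le\theta_2\le\pi$ and $\pi\le\theta_2\le2\pi$, with common boundary $\Sigma$. Choose contact embeddings of neighborhoods of $B^+$ in $Y_1$ and of $B^-$ in $Y_2$. The connected sum is $(Y_1\setminus B^+)\cup_\Sigma(Y_2\setminus B^-)$. A generic link in it is a union of two tangles $A_1\cup A_2$, and meets $\Sigma$ in $n$ points of each sign.

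\emph{The pairing.} Let $S^\pm$ be the skein space of $B^\pm$ with these boundary points. Move the points at which the link enters the $B^+$ side to the disk $\theta_2=0$, and the others to the disk $\theta_2=\pi$. Then $S^\pm$ is the Hecke algebra on $n$ strands, with basis the negative permutation braids. Gluing the balls gives a pairing, with matrix $\Gamma_{u,u'}=P_{S^3}(u\cup u')$ for basis elements $u\in S^-$ and $u'\in S^+$.

For an $n$-braid $\beta$ with exponent sum $e$, the closure has $\slk=e-n$. Put $g(\beta)=v^{n-e}P_{S^3}(\widehat\beta)$. This defines a linear form on the Hecke algebra with values in $\KK[v]$, by Theorem \ref{thm:FWM}. We have $g(1)\equiv z^{-n}$ modulo $v$. Any other negative permutation braid admits a negative Markov destabilization, so $g$ vanishes on it modulo $v$. Thus $z^ng$ reduces modulo $v$ to the standard symmetrizing trace for the generators $\sigma_j^{-1}$. It follows that $(g(uu'))$ is, modulo $v$, a permutation matrix times $z^{-n}$. So $\Gamma$ is invertible, and
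\begin{equation}\label{eq:gram}
\ord(\Gamma^{-1})_{u',u}\ge-\slk(u\cup u').
\end{equation}

\emph{The invariant.} There is a unique $\widehat A_1\in S^-$ with $P_1(A_1\cup x)=P_{S^3}(\widehat A_1\cup x)$ for all $x\in S^+$. Define $\widehat A_2\in S^+$ in the same way, and put
\begin{equation}\label{eq:sum}
P(A_1\cup A_2)=P_{S^3}(\widehat A_1\cup\widehat A_2)=\sum_{u,u'}P_1(A_1\cup u')\,(\Gamma^{-1})_{u',u}\,P_2(u\cup A_2).
\end{equation}
For a tangle $C$ in a collar of $\Sigma$, uniqueness gives $\widehat{A_1\cup C}=\widehat A_1\cup C$ and $\widehat{C\cup A_2}=C\cup\widehat A_2$. So $P$ is unchanged when a tangle passes through $\Sigma$, and is an isotopy invariant. The relations (\ref{eq:skein}) and the product formula are immediate.

\emph{The bound.} Let $T=A_1\cup A_2$ be a transverse link. The characteristic foliation of $\Sigma$ consists of meridians joining the poles $(0,\pm1)$, and we may assume that $T$ meets $\Sigma$ transversally on distinct leaves. A contact Hamiltonian vanishing on $\Sigma$ generates a flow along these leaves, whose speed can be prescribed away from the poles. We may therefore move the entering points to radius $r_1=\varepsilon$ near $(0,1)$, and the others to radius $\varepsilon$ near $(0,-1)$. For small $\varepsilon$ the finitely many braids $u,u'$, rescaled by $\varepsilon$, are transverse. After rounding corners, all the links in (\ref{eq:sum}) are transverse. Moreover,
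\begin{equation}\label{eq:add}
\slk(T)=\slk(A_1\cup u')-\slk(u\cup u')+\slk(u\cup A_2).
\end{equation}
To see this, frame the tangles by sections of the contact planes that agree on $\Sigma$. Then $\slk$ differs from $w$ by the winding number of the section. Winding numbers satisfy (\ref{eq:add}), since the trivializations on $Y_1$ and $Y_2$ can be chosen to extend that of $S^3$ on $B^\pm$. So does $w$, since saddle moves along $n$ disjoint arcs in $\Sigma$ split each of the four links without changing $w$.

By (\ref{eq:gram}) and (\ref{eq:add}), every term of (\ref{eq:sum}) has order at least $\slk(T)$.
\end{proof}

\subsection{Legendrian surgery}

Let $(Y,\xi)$ be obtained from $(Y_0,\xi_0)$ by Legendrian surgery on $\Lambda=\Lambda_1\cup\dots\cup\Lambda_n$. Let $E$ be the exterior of a standard neighborhood of $\Lambda$, which lies in both manifolds. Write $\Lambda^\circ$ for $\Lambda$ with the surgery framing $\tb-1$, and $M$ for its rational linking matrix. This matrix is invertible because $Y$ is a rational homology sphere. Put
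\[\rho=(\rot\Lambda_j)_j,\qquad \ell(L)=(\lk(L,\Lambda_j))_j\quad\text{for }L\subset E.\]
Classical invariants without a subscript are computed in $Y_0$. The next lemma is well known (cf.\ \cite{LOSS}).

\begin{lem}\label{lem:class}
If $L\subset E$ is Legendrian and $\ell=\ell(L)$, then
\[\tb_Y(L)=\tb(L)-\ell\cdot M^{-1}\ell,\qquad\rot_Y(L)=\rot(L)-\rho\cdot M^{-1}\ell.\]
\end{lem}

\begin{proof}
The first formula is the usual change of linking numbers under surgery. The difference $\rot_Y-\rot$ compares two trivializations over $E$, so it is a homomorphism on $H_1(E)$. It is therefore a linear function $h$ of $\ell$. In $Y$, the Legendrian push-off of $\Lambda_j$ is Legendrian isotopic to a standard meridian \cite{DG2}. These two knots have $\ell=Me_j+e_j$ and $\ell=e_j$, and $\rot=\rho_j$ and $\rot=0$, respectively. Hence $h(Me_j)=-\rho_j$.
\end{proof}

For the rest of this section, assume that $\Lambda$ is obtained from a Legendrian link $\Lambda'$ by stabilizing each $\Lambda'_j$ a number $n_j\ge1$ of times, inside a standard neighborhood $\nu'$. Put $\rho'=(\rot\Lambda'_j)_j$. Let $F_0$ be the framed version of an admissible invariant on $Y_0$. For a framed link $L\subset E$, a coloring $X$ of $\Lambda$, and $\kappa\in\rat^n$, define
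\begin{equation}\label{eq:kirby}
t_X(L)=d_X\,F_0(L\cup\Lambda^\circ(X)),\qquad F^\kappa(L)=\sum_{X:\ \ell(L)+M\deg X=\kappa}t_X(L).
\end{equation}
All the colorings in this sum have the same degree vector.

The surgery framing is one less than the contact framing of $\Lambda_j$, and $1+n_j$ less than that of $\Lambda'_j$. Since $\ord\theta_{X_j}^{-1}=|X_j|$, Lemma \ref{lem:cable} gives two estimates for a Legendrian link $L$:
\begin{align}
\ord t_X(L)&\ge-\rot(L)-\rho\cdot\deg X&&\text{if }L\subset E,\label{eq:est1}\\
\ord t_X(L)&\ge|X|-\rot(L)-\rho'\cdot\deg X&&\text{if }L\subset Y_0\setminus\nu'.\label{eq:est2}
\end{align}
Every link in $E$ is smoothly isotopic in $E$ to a Legendrian link outside $\nu'$. A change of its framing multiplies all the $t_X(L)$ by the same power of $v$. So (\ref{eq:est2}) shows that the series $F^\kappa(L)$ converges $v$-adically for every $L$.

\begin{lem}\label{lem:slide}
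$F^\kappa$ is the framed version of a HOMFLY invariant on $Y$.
\end{lem}

\begin{proof}
The skein relations hold term by term. It remains to show that $F^\kappa(L')=F^\kappa(L)$ when $L'$ is a band sum of $L$ with a parallel copy of $\Lambda_j^\circ$. Reversing $\Lambda_j$ only dualizes its color and changes the sign of $\kappa_j$, so we may assume that the copy is oriented like $\Lambda_j$. Then $\ell(L')=\ell(L)+Me_j$, and $L$ is antiparallel to $\Lambda_j$ at the band.

Write $X\to X'$ if $X'_j$ is a summand of $X_j\otimes V$ and the other colors agree. In that case $X_j$ is a summand of $X'_j\otimes V^*$, and conversely. Also $\ell(L')+M\deg X=\ell(L)+M\deg X'$. Insert the projection of $X'_j\otimes V^*$ onto $X_j$ into $L\cup\Lambda^\circ(X')$ at the band. Let $B(X,X')$ be $d_{X'}$ times the value of $F_0$ on the result. Then
\begin{equation}\label{eq:fusion}
t_{X'}(L)=\sum_{X:\,X\to X'}B(X,X'),\qquad t_X(L')=\sum_{X':\,X\to X'}B(X,X').
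\end{equation}
The first identity is clear. The second is the usual fusion argument. In $L'\cup\Lambda^\circ(X)$ the object $X_j\otimes V$ runs around $\Lambda_j$, from one side of the band to the other. Write its identity as a sum of projections $\iota\circ\pi$ through the summands $X'_j$, and move $\iota$ around $\Lambda_j$. This colors $\Lambda_j$ by $X'_j$. It leaves at the band an endomorphism of $X'_j\otimes V^*$ that factors through $X_j$ and has quantum trace $d_{X'_j}$. By (iii), this endomorphism is $d_{X'_j}/d_{X_j}$ times the projection onto $X_j$.

We must now justify exchanging the two summations. Let $b$ be the positive double braiding of $X'_j\otimes V^*$. By (iv), it acts on a summand by $s^{2c}$ if a box of content $c$ is added, and by $v^2s^{-2c}$ if one is removed. These eigenvalues are distinct, and their differences have order at most $2$. A partition of $m$ has at most $\sqrt{2m}$ removable boxes, and one more addable box. So there are at most $1+2\sqrt{2|X'|}$ eigenvalues. By Lagrange interpolation, the projection onto $X_j$ is a polynomial in $b$ whose coefficients have order at least $-4\sqrt{2|X'|}$.

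Isotope $L$ in $E$ to a Legendrian link outside $\nu'$, so that at the band $L$ and $\Lambda'_j$ have parallel horizontal fronts in a Darboux chart. Inserting $b^k$, for $k\ge0$, amounts to inserting $2k$ crossings between these two fronts. The link remains Legendrian, and its framings and rotation numbers do not change. So the estimate (\ref{eq:est2}) holds after inserting $b^k$, uniformly in $k$. For the colorings that occur in $F^\kappa$ we obtain
\[\ord B(X,X')\ge|X'|-4\sqrt{2|X'|}-C,\]
where $C$ does not depend on $X$ or $X'$. The double series thus converges unconditionally. By (\ref{eq:fusion}), its two iterated sums are $F^\kappa(L)$ and $F^\kappa(L')$.
\end{proof}

\begin{prop}\label{prop:stab}
The invariant $v^{\rho\cdot M^{-1}\kappa}F^\kappa$ is admissible for $\xi$. Every sharp link in $Y_0\setminus\nu'$ is sharp in $Y$. If $(Y_0,\xi_0)$ is saturated, then so is $(Y,\xi)$.
\end{prop}

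\begin{proof}
The surgery tori are standard neighborhoods of Legendrian knots, so any Legendrian link $L\subset Y$ can be moved into $E$. The terms of $F^\kappa(L)$ have $\deg X=M^{-1}(\kappa-\ell(L))$. By (\ref{eq:est1}) and Lemma \ref{lem:class},
\[\ord F^\kappa(L)\ge-\rot(L)-\rho\cdot M^{-1}(\kappa-\ell(L))=-\rot_Y(L)-\rho\cdot M^{-1}\kappa.\]
This proves admissibility.

Now let $L\subset Y_0\setminus\nu'$ be sharp. Choose $F_0$ with $\ord F_0(L)=-\rot(L)$, and take $\kappa=\ell(L)$, so that $\deg X=0$. The trivial coloring contributes $F_0(L)$. By (\ref{eq:est2}), every other term has larger order. The displayed inequality is then an equality, so $L$ is sharp in $Y$.

Finally, suppose that $Y_0$ is saturated. A class in $H_1(Y)$ lifts to $H_1(E)$. Represent the image of this lift in $H_1(Y_0)$ by a sharp Legendrian link outside $\nu'$, and add standard meridians of $\Lambda'$ to obtain the lift itself. This link is sharp in $Y_0$, and hence in $Y$. So is the empty link.
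\end{proof}

\section{Bennequin-type bounds in $L(p,q)$}\label{sec:bounds}

Surgery curves that are not stabilized will occur only in standard chains. Legendrian surgery on a standard chain of $k$ unknots is a connected sum with a tight $L(k+1,k)$. That lens space has only one tight structure \cite{Gi,Ho}, which must be $\xi_{UT}$, so it is saturated by Section \ref{subsec:lens}.

\begin{proof}[Proof of Theorem \ref{thm:surg} and Corollary \ref{cor:max}]
Consider contact $r$-surgery on a knot $K$, and write $1-r=[a_1,\dots,a_n]$ with $a_j\ge2$. By \cite{DG1,DG2} it is Legendrian surgery on a link $K_1\cup\dots\cup K_n\subset\nu$. To form this link, take $K_1=K$, take each $K_{j+1}$ to be a standard meridian of $K_j$, and then stabilize each $K_j$ a total of $a_j-2$ times. The hypothesis $r<-1$ says that $a_1\ge3$.

Do this for each surgery curve. The unstabilized components form a split union of standard chains, in Darboux balls inside $\nu$. Surger these first. By Proposition \ref{prop:sum}, sharp links outside $\nu$ remain sharp. All the remaining components are stabilized, so Proposition \ref{prop:stab} applies. The assertion about FWM inequalities is the case of the empty link. The corollary follows from Theorem \ref{thm:FWM}.
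\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
An overtwisted manifold contains a transverse unknot with $\slk=1$. If $P(\emptyset)=1$, then $\ord P(U)=-1$, so $P$ is not admissible. It remains to show that each tight structure in the theorem is saturated.

Let $p/q=[a_1,\dots,a_n]$. Every tight structure on $L(p,q)$ is Legendrian surgery on a standard chain whose $j$th component has been stabilized $a_j-2$ times, with some choice of signs \cite{Gi,Ho}. The components with $a_j=2$ form a split union of standard chains. Surgery on them gives a saturated manifold, by Proposition \ref{prop:sum}. Surgery on the remaining components preserves saturation, by Proposition \ref{prop:stab}.

A tight structure on a connected sum is a connected sum of tight structures \cite{Col}, so Proposition \ref{prop:sum} covers sums of lens spaces. A tight structure on a small Seifert space with $e_0\le-3$ is Legendrian surgery on a stabilization of the standard star-shaped plumbing link \cite{Wu}. Its central component is stabilized, so the unstabilized components again form a split union of standard chains. The same argument applies.
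\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
For $\tau\in\mathcal T$, choose $n(\tau)\in\rat$ that bounds $\tb+|\rot|$ on all Legendrian representatives of $\tau$, with $n(\emptyset)=0$. This is possible by the inequality of \cite{BE}, applied to each component. Define
\[-i(L)=\min_{\tau\in\mathcal T}\big(\ord c_\tau(L)+n(\tau)\big).\]
When $z=v^{-1}-v$, the constant function $1$ satisfies (\ref{eq:skein}), so $\sum_\tau c_\tau(L)$ specializes to $1$. Hence $i(L)$ is finite. Each $-\ord c_\tau$ satisfies (\ref{eq:trop}), by (\ref{eq:skein}), and therefore so does $i$.

On the split union of $\tau\in\mathcal T$ and $k$ unknots we have $-i=n(\tau)-k$. This bounds $\tb+|\rot|$, since each unknot contributes at most $-1$. So the hypothesis on trivial links holds.

We next compute the leading term of $c_\emptyset$ in $z$ from the universal cover. For a framed knot $K\subset S^3$, the product $zv^{-w(K)}P_{S^3}(K)$ is a polynomial in $z^2$. Let $f_0(K)$ be its value at $z=0$. If $K'$ and $K''$ are the components of the resolution of a crossing, then $f_0(K_+)-f_0(K_-)=f_0(K')f_0(K'')$ \cite{LM}. For a framed link $L\subset L(p,q)$, put $f(L)=0$ if some component is homotopically essential. Otherwise let $f(L)$ be the product of the values of $f_0$ on one lift of each component.

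A crossing change between different components does not affect $f$. At a self-crossing we have $f(L_+)-f(L_-)=f(L_0)$, as one sees in three cases.
\begin{itemize}
\item If the component is essential, so is one of the two loops of its resolution, and all three terms vanish.
\item If both loops are null-homotopic, the crossing lifts to exactly one self-crossing of the chosen lift.
\item If the component is null-homotopic and the loops are essential, the crossing change is an isotopy of the chosen lift, and $f(L_0)=0$.
\end{itemize}
Let $\#L$ be the number of components of $L$. By induction over the skein tree, $z^{\#L}v^{-w(L)}c_\emptyset(L)$ is a polynomial in $z^2$. Its value at $z=0$ obeys the same relations as $f$, and agrees with $f$ on trivial links. So it equals $f(L)$.

The universal cover of $(L(p,q),\xi)$ is overtwisted, so it contains a transverse unknot $\widetilde K$ with $\slk=1$. After a perturbation, $\widetilde K$ projects to an embedded transverse knot $K$. Frame both by a trivialization of the lifted contact structure on $S^3$. Then $w(\widetilde K)=1$ and $w(K)=\slk(K)$, so $f(K)=v^{-1}(v^{-1}-v)$. Therefore
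\[-i(K)\le\ord c_\emptyset(K)\le\slk(K)-2.\qedhere\]
\end{proof}

\section{A tight manifold with no such bound}\label{sec:no}

For a knot stabilized with both signs, Proposition \ref{prop:stab} has a partial converse.

\begin{prop}\label{prop:mixed}
Let $\Lambda'$ be a Legendrian knot in an overtwisted manifold $(Y_0,\xi_0)$. Let $(Y,\xi)$ be a rational homology sphere obtained by Legendrian surgery on $\Lambda=S_+S_-(\Lambda')$. Then $(Y,\xi)$ satisfies no FWM inequality.
\end{prop}

We write fronts as words, read from left to right, with strands numbered from the top. The letters $l_j$, $r_j$ and $\sigma_j$ denote a left cusp, a right cusp and a crossing on strands $j$ and $j+1$.

\begin{proof}
Suppose that $P$ is admissible and $P(\emptyset)=1$. We consider Legendrian links $L\subset Y_0\setminus\Lambda'$ that are null-homologous in $Y_0$. Taking the zigzags of $\Lambda$ small, we regard them as links in $Y$. If $\lk(L,\Lambda')=0$, then $\slk_Y(L)=\slk(L)$ by Lemma \ref{lem:class}. In that case let $G(L)\in\KK$ be the coefficient of $v^{\slk(L)}$ in $P(L)$.

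Let $L^0$ and $L^2$ agree outside a Darboux chart. Suppose that inside it $L^0$ and $\Lambda'$ have parallel horizontal fronts, with $L^0$ on top, while $L^2\cup\Lambda'$ has the front $\sigma_1^2$. Let $m$ be a standard meridian of $\Lambda'$, oriented so that $L^0\cup m$ and $L^2$ have the same linking number with $\Lambda'$.

\medskip
{\bf Claim:} If this linking number is zero, then $G(L^2)=z\,G(L^0\cup m)$.
\medskip

Push a finger from $L^0$ toward $\Lambda'$, give it a half twist, and clasp its tip around $\Lambda'$ so as to obtain the linking number of $L^2$. Call the result $K_+$ or $K_-$, according to the sign of the crossing in the half twist. Untwisting the finger shows that $K_+$ is isotopic to $L^2$ in the complement of $\Lambda'$. Resolving the crossing gives $L^0\cup m$. Put $n=\slk(L^0)=\slk(L^2)$, so that $\slk(L^0\cup m)=n-1$. Compare the coefficients of $v^{n-1}$ in
\[v^{-1}P(K_+)-vP(K_-)=zP(L^0\cup m).\]
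The claim follows once we show that $\ord P(K_-)\ge n$.

A flype moves the negative crossing from the finger to $\Lambda'$. The result is a diagram in which $\Lambda'$ has a negative curl and the other strand passes through that curl. It is realized by the front
\[W=l_3\,\sigma_2\,l_3\,\sigma_2\,r_1\,\sigma_2\,r_1\]
of Figure \ref{fig:W}, and also by its left-right reflection. Indeed, orient both strands of $W$ to the right. The first crossing is a negative self-crossing of the lower strand, and the other two are positive crossings between the strands.

\begin{figure}[ht]
\begin{tikzpicture}[scale=0.8]
\draw[thick] (0,1) -- (1.5,1) to[out=0,in=180] (2.7,0.3) -- (5.2,0.3)
 to[out=0,in=180] (6.2,0.9) to[out=0,in=180] (7,1.2) to[out=180,in=0] (4.7,1.5)
 to[out=180,in=0] (3.7,2) -- (2.7,2) to[out=180,in=0] (1.5,0.3)
 to[out=180,in=0] (0.7,0) to[out=0,in=180] (1.5,-0.3) -- (8,-0.3);
\draw[thick,blue] (0,3) -- (4.5,3) to[out=0,in=180] (5.4,2.65) to[out=180,in=0] (4.7,2.3)
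 to[out=180,in=0] (3.7,1.4) to[out=180,in=0] (3,1.1) to[out=0,in=180] (3.7,0.8)
 -- (5.2,0.8) to[out=0,in=180] (6.2,0.2) -- (8,0.2);
\draw (0,3) node[left] {$K_-$} (0,1) node[left] {$\Lambda$};
\end{tikzpicture}
\caption{The front $W$.}
\label{fig:W}
\end{figure}

On its own, the upper strand of $W$ is the zigzag $l_2r_1$. In the reflected front it is the opposite zigzag. Choose the front in which it is $S_-(L^0)$, which has $\slk=n$. On its own, the lower strand is $l_2\sigma_1r_1$ or its reflection. This is a zigzag with a further stabilization at one cusp, and it contributes zero to the rotation number. So it is Legendrian isotopic in the chart to $S_+S_-(\Lambda')$.

Extending this isotopy gives a Legendrian representative of $K_-$ with $\slk=n$ in the complement of $\Lambda$. (The choice of isotopy does not affect the smooth type. The exterior of a trivial arc in a ball is a solid torus, whose mapping class group relative to the boundary is trivial.) Admissibility gives $\ord P(K_-)\ge n$, which proves the claim.

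\medskip
Let $m_\pm$ be the standard meridians with linking number $\pm1$. A standard meridian of $\Lambda'$ has the front $l_1\sigma_2^2r_1$. Inserting $\sigma_1^2$ in the middle gives $l_1\sigma_2\sigma_1^2\sigma_2r_1=l_2r_2$, a split standard unknot $U$. So if $\lk(L,\Lambda')=0$, the claim and (\ref{eq:skein}) give
\[z\,G(L\cup m_+\cup m_-)=G(L\sqcup U)=z^{-1}G(L).\]
For $L$ with arbitrary linking number we may therefore define
\[G_0(L)=z^{a+b}\,G(L\cup m_+^a\cup m_-^b),\]
using any numbers $a,b\ge0$ of meridians with $\lk(L,\Lambda')+a-b=0$. The claim now says that $G_0(L^2)=G_0(L^0)$.

A generic Legendrian isotopy in $Y_0$ crosses $\Lambda'$ finitely many times. Each crossing is a tangency of fronts, and so is a move between some $L^0$ and $L^2$ in a suitable chart. Thus $G_0$ is an invariant of Legendrian isotopy in $Y_0$. It vanishes on positive stabilizations, since these lower $\slk$ by two and $P$ is admissible. On the standard unknot it equals $z^{-1}$.

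But in an overtwisted manifold the standard unknot is a positive stabilization. Orient the boundary of an overtwisted disk so that $(\tb,\rot)=(0,-1)$. Its positive stabilization and the standard unknot are loose unknots with the same classical invariants, so a contactomorphism carries one to the other \cite{EF}. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:no}]
Take five Legendrian push-offs of the standard unknot in $S^3$, and perform contact $(+1)$-surgery on the first two. Stabilize the other three so that $(\tb,\rot)$ is $(-2,1)$, $(-3,-2)$ and $(-3,0)$, and perform Legendrian surgery on them. This gives one of the structures $\xi$ studied in \cite{LS} on the Seifert space $Y=M(-1;\frac12,\frac13,\frac13)$. Three blow-downs identify $Y$ with $+3$ surgery on the right-handed trefoil.

The linking matrix is $\operatorname{diag}(1,1,-2,-3,-3)-J$, where $J$ is the matrix of ones. It has signature $-1$, and the rotation vector $(0,0,1,-2,0)$ has square $-5/3$ in the inverse form. Normalize $d_3$ so that $d_3(\xi_{st})=0$. The formula of \cite{DGS} gives
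\[d_3(\xi)=\tfrac14\left(-\tfrac53+3-10\right)+2=-\tfrac16.\]
The correction terms of $Y$ are $-\frac32,-\frac16,-\frac16$ \cite{OS}. Since $d_3(\xi)\equiv d(Y,\mathfrak t_\xi)$ modulo $\ints$, we have $d_3(\xi)=d(Y,\mathfrak t_\xi)$. For these surgery diagrams on $M(-1;r_1,r_2,r_3)$, Theorem 1.2 of \cite{LS} states that this equality and the condition $r_1+r_2+r_3>1$ imply that the contact invariant is nonzero. Hence $\xi$ is tight.

The first four components describe a contact structure $\xi_0$ on $M(-1;\frac12,\frac13)=S^3$. Their linking matrix has signature $-2$, and their rotation vector has square $-2$. So $d_3(\xi_0)=\frac14(-2+6-8)+2=1$, and $\xi_0$ is overtwisted. The fifth component is $S_+S_-$ of a knot in $(S^3,\xi_0)$, so Proposition \ref{prop:mixed} applies.
\end{proof}

\section{Computations}\label{sec:comput}

Let $p\ge3$. The tight structures on $L(p,1)$ are the Legendrian surgeries $\xi_r$ on the unknots with $\tb=1-p$ and $\rot=r$, where $r\in\{2-p,4-p,\dots,p-2\}$. They are virtually overtwisted unless $|r|=p-2$. Starting from $P_{S^3}$, the series (\ref{eq:kirby}) for the empty link is
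\[F^0(\emptyset)=\sum_{\deg X=0}d_X^2\,\theta_X^{-p}=1+v^{2p}(\delta^2-1)^2+O(v^{4(p-2)}).\]
For $p=2$ the orders of the terms would not tend to infinity. This is why the $-2$ chains had to be treated separately.

Let $\beta$ be an $m$-braid with exponent sum $e$ whose closure gives equality in Theorem \ref{thm:FWM}. Let $L_\beta\subset L(p,1)$ be its closure, with the surgery curve as braid axis and linking number $+m$. The transverse closed braid can be placed in a thin neighborhood of a transverse unknot, so its axis can be taken to be a standard Legendrian unknot. By Corollary \ref{cor:max} and Lemma \ref{lem:class}, the maximal self-linking number of $L_\beta$ in $(L(p,1),\xi_r)$ is
\[\overline{\slk}(L_\beta)=e-m+\frac{m(m-r)}p.\]

For example, take $\beta=\sigma_1^{-n}$ with $m=2$. Let $f_n$ be the coefficient of $v^{-n-2}$ in $P_{S^3}(\widehat\beta)$. Then $f_0=z^{-2}$, $f_1=0$ and $f_n=f_{n-2}-zf_{n-1}$. So for $n\ge2$, the Laurent polynomial $(-1)^nf_n$ is nonzero, with nonnegative coefficients. Hence
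\[\overline{\slk}(L_{\sigma_1^{-n}})=-n-2+\frac{2(2-r)}p\qquad(n\ge2).\]
In every tight $L(p,1)$ with $p\ge3$, the FWM inequality is thus sharp on knots whose maximal self-linking numbers are arbitrarily negative. The Euler characteristic bound of \cite{BE} is never less than $-1$ for a knot.

\begin{thebibliography}{99}

\bibitem{AOSV} M.~Aganagic, H.~Ooguri, N.~Saulina, and C.~Vafa, \emph{Black holes, $q$-deformed 2d Yang-Mills, and non-perturbative topological strings}, Nuclear Phys. B \textbf{715} (2005).

\bibitem{BE} K.~L. Baker and J.~B. Etnyre, \emph{Rational linking and contact geometry}, Progr. Math. \textbf{296} (2012); arXiv:0901.0380.

\bibitem{Bn} D.~Bennequin, \emph{Entrelacements et \'equations de Pfaff}, Ast\'erisque \textbf{107--108} (1983).

\bibitem{Br} J.~Brundan, \emph{Representations of the oriented skein category}, arXiv:1712.08953.

\bibitem{Cav} A.~Cavallo, \emph{On Bennequin type inequalities for links in tight contact 3-manifolds}, arXiv:1801.00614.

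\bibitem{CG} S.~Chmutov and V.~Goryunov, \emph{Polynomial invariants of Legendrian links and their fronts}, KNOTS '96 (Tokyo), World Scientific, 1997.

\bibitem{CM} A.~Christian and M.~Menke, \emph{A JSJ-type decomposition theorem for symplectic fillings}, arXiv:1807.03420.

\bibitem{Col} V.~Colin, \emph{Chirurgies d'indice un et isotopies de sph\`eres dans les vari\'et\'es de contact tendues}, C. R. Acad. Sci. Paris \textbf{324} (1997).

\bibitem{C1} C.~R. Cornwell, \emph{A polynomial invariant for links in lens spaces}, J. Knot Theory Ramifications \textbf{21} (2012); arXiv:1002.1543.

\bibitem{C2} C.~R. Cornwell, \emph{Bennequin type inequalities in lens spaces}, Int. Math. Res. Not. (2012); arXiv:1002.1546.

\bibitem{DG1} F.~Ding and H.~Geiges, \emph{A Legendrian surgery presentation of contact 3-manifolds}, Math. Proc. Cambridge Philos. Soc. \textbf{136} (2004).

\bibitem{DG2} F.~Ding and H.~Geiges, \emph{Handle moves in contact surgery diagrams}, J. Topol. \textbf{2} (2009).

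\bibitem{DGS} F.~Ding, H.~Geiges, and A.~Stipsicz, \emph{Surgery diagrams for contact 3-manifolds}, Turkish J. Math. \textbf{28} (2004).

\bibitem{E} Y.~Eliashberg, \emph{Legendrian and transversal knots in tight contact 3-manifolds}, Topological Methods in Modern Mathematics, 1993.

\bibitem{EF} Y.~Eliashberg and M.~Fraser, \emph{Topologically trivial Legendrian knots}, J. Symplectic Geom. \textbf{7} (2009).

\bibitem{FW} J.~Franks and R.~Williams, \emph{Braids and the Jones polynomial}, Trans. Amer. Math. Soc. \textbf{303} (1987).

\bibitem{FT} D.~Fuchs and S.~Tabachnikov, \emph{Invariants of Legendrian and transverse knots in the standard contact space}, Topology \textbf{36} (1997).

\bibitem{GZ} P.~Gilmer and J.~Zhong, \emph{The Homflypt skein module of a connected sum of 3-manifolds}, Algebr. Geom. Topol. \textbf{1} (2001).

\bibitem{Gi} E.~Giroux, \emph{Structures de contact en dimension trois et bifurcations des feuilletages de surfaces}, Invent. Math. \textbf{141} (2000).

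\bibitem{HM} R.~J. Hadji and H.~R. Morton, \emph{A basis for the full Homfly skein of the annulus}, Math. Proc. Cambridge Philos. Soc. \textbf{141} (2006).

\bibitem{H} M.~Hedden, \emph{An Ozsv\'ath-Szab\'o Floer homology invariant of knots in a contact manifold}, arXiv:0708.0448.

\bibitem{Ho} K.~Honda, \emph{On the classification of tight contact structures I}, Geom. Topol. \textbf{4} (2000).

\bibitem{KL} E.~Kalfagianni and X.-S. Lin, \emph{The HOMFLY polynomial for links in rational homology 3-spheres}, Topology \textbf{38} (1999).

\bibitem{KM} M.~Kosuda and J.~Murakami, \emph{Centralizer algebras of the mixed tensor representations of quantum group $U_q(gl(n,\mathbb C))$}, Osaka J. Math. \textbf{30} (1993).

\bibitem{LR} M.~Lavrov and D.~Rutherford, \emph{On the $S^1\times S^2$ HOMFLY-PT invariant and Legendrian links}, arXiv:1206.5437.

\bibitem{LM} W.~B.~R. Lickorish and K.~C. Millett, \emph{A polynomial invariant of oriented links}, Topology \textbf{26} (1987).

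\bibitem{LOSS} P.~Lisca, P.~Ozsv\'ath, A.~Stipsicz, and Z.~Szab\'o, \emph{Heegaard Floer invariants of Legendrian knots in contact three-manifolds}, J. Eur. Math. Soc. \textbf{11} (2009).

\bibitem{LS} P.~Lisca and A.~Stipsicz, \emph{Ozsv\'ath-Szab\'o invariants and tight contact three-manifolds, III}, J. Symplectic Geom. \textbf{5} (2007); arXiv:math/0505493.

\bibitem{M} H.~R. Morton, \emph{Seifert circles and knot polynomials}, Math. Proc. Cambridge Philos. Soc. \textbf{99} (1986).

\bibitem{Ng} L.~Ng, \emph{A skein approach to Bennequin type inequalities}, Int. Math. Res. Not. (2008).

\bibitem{OS} P.~Ozsv\'ath and Z.~Szab\'o, \emph{Knot Floer homology and rational surgeries}, Algebr. Geom. Topol. \textbf{11} (2011).

\bibitem{RT} N.~Reshetikhin and V.~Turaev, \emph{Invariants of 3-manifolds via link polynomials and quantum groups}, Invent. Math. \textbf{103} (1991).

\bibitem{R} D.~Rutherford, \emph{HOMFLY-PT polynomial and normal rulings of Legendrian solid torus links}, arXiv:1006.3285.

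\bibitem{Wu} H.~Wu, \emph{Tight contact small Seifert spaces with $e_0\neq0,-1,-2$}, arXiv:math/0402167.

\end{thebibliography}

\end{document}
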